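\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\As}{As}
\DeclareMathOperator{\res}{res}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Nm}{\mathcal{N}}
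\newcommand{\pp}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}

\title{Twisted mass equidistribution for Hilbert modular eigenforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the restriction to a modular curve of an $L^2$-normalized Hilbert
modular eigenform of weight $(k,-k)$ over a real quadratic field. We prove
unconditionally that this restriction, minus its mean value, tends weakly to zero
at a logarithmic rate as $k\to\infty$. The result covers every cuspidal eigenform
of fixed level and trivial central character. Nelson had treated base change
lifts of level one, tested against a Maass cusp form. As an application we obtain
cancellation in sums of Hecke eigenvalues along progressions $qn+\alpha$ of
length $k$, where $\alpha$ is a quadratic irrational. Mass equidistribution on
compact arithmetic surfaces is not established here.
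\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Context}
Holowinsky and Soundararajan \cite{HS} proved that the mass $y^k|\varphi(z)|^2$
of a holomorphic Hecke cusp form of large weight $k$ equidistributes on the
modular surface. For two distinct eigenforms, the normalized product
$y^k\varphi_1(z)\overline{\varphi_2(z)}$ tends weakly to zero \cite{Co,Hu1}.
Their method has recently been extended to Maass forms \cite{Hu2,Ze}.

Both holomorphic statements concern an eigenform of weight $(k,-k)$ on
$\PGL_2\times\PGL_2$, restricted to the diagonal. A twisted problem arises when
the algebra $\Q\times\Q$ is replaced by a real quadratic field. The eigenform is
then a Hilbert modular form, and its restriction is no longer a product. In
particular, the Cauchy--Schwarz inequality no longer shows that the restriction
is weakly bounded.

Nelson \cite{Ne} met this problem in his work on mass equidistribution for
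compact arithmetic surfaces, which he reduced to a conjectural bound for Hecke
eigenvalues summed along irreducible quadratic polynomials. He also proved
\cite[Thm B]{Ne} that if the Hilbert modular form is the base change of an
eigenform of level one, then its normalized restriction has inner product
$O((\log k)^{-1/8+\eps})$ with a fixed Hecke--Maass cusp form. Base change
accounts for $O(k)$ of the roughly $k^2$ eigenforms of a given weight. Here we
treat all of them, together with general test functions.

\subsection{Results}
Fix a real quadratic field $E\subset\R$, with discriminant $D$ and ring of
integers $\OO$, and fix an integer $N\geq1$. Put $G=\PGL_2$. Let
$K(N)\subset G(\hat\Z)$ and $K_E(N)\subset G(\hat\OO)$ be the kernels of reduction
modulo $N$. Write
$n(x)=\left(\begin{smallmatrix}1&x\\&1\end{smallmatrix}\right)$ and
$a(y)=\left(\begin{smallmatrix}y&\\&1\end{smallmatrix}\right)$.

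\begin{definition}
Let $k\geq2$ be even. Let $\Pi$ be a cuspidal automorphic representation of
$G(\A_E)$ whose two archimedean components are the discrete series of lowest
weight $k$. An \emph{eigenform of weight $(k,-k)$ and level $N$} is a nonzero
vector $\Phi$ in such a $\Pi$ that is fixed by $K_E(N)$ and has weight $(k,-k)$
under $\SO(2)\times\SO(2)$. We write $\|\Phi\|$ for its $L^2$-norm with respect to
the invariant probability measure, and $\lambda(\fa)$ for the coefficients of
$L(s,\Pi)=\sum_{\fa}\lambda(\fa)\Nm\fa^{-s}$.
\end{definition}

For $z=x+iy$ in the upper half-plane $\mathbb H$, set
\[
\res(\Phi)(z):=\Phi(n(x)a(y)),
\]
where $G(\R)$ is embedded diagonally in $G(E\otimes\R)$. This function is
invariant under $\Gamma:=\PSL_2(\Z)\cap K(N)$. Let
$\Y:=\Gamma\backslash\mathbb H$, with the measure $d\mu=dx\,dy/y^2$, and let
$m(\Phi)$ be the mean value of $\res(\Phi)$ on $\Y$.

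By a \emph{test function} we mean a smooth function $\Psi$ on $\Y$ such that, for
each $\tau\in\PSL_2(\Z)$, the function $\Psi(\tau z)$ and its partial derivatives
decay faster than any power of $y$ as $y\to\infty$. Examples are Maass cusp forms
and elements of $C_c^\infty(\Y)$.

\begin{theoremA}
There is an absolute constant $\delta>0$ with the following property. For every
test function $\Psi$ and every eigenform $\Phi$ of weight $(k,-k)$ and level $N$,
\begin{equation}\label{eq:A}
\int_{\Y}\res(\Phi)\Psi\,d\mu
=m(\Phi)\int_{\Y}\Psi\,d\mu+O_{E,N,\Psi}\bigl(\|\Phi\|(\log k)^{-\delta}\bigr).
\end{equation}
If $\Psi$ is a Maass cusp form, then \eqref{eq:A} holds with any fixed
$\delta<1/8$. The mean $m(\Phi)$ vanishes unless the Galois conjugate of $\Pi$ is
a character twist of $\Pi$.
\end{theoremA}

Our second result is a twisted counterpart of Nelson's conjecture on quadratic
Hecke sums, for a fixed progression. The factor $L(1,\ad\Pi)^{1/2}$ takes the
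place of the factor $L(1,\ad\varphi)$ in that conjecture. Throughout,
$L$-functions omit their archimedean factors, and a function of ideals is
evaluated at an element through the ideal it generates.

\begin{theoremB}
There is an absolute constant $\delta>0$ with the following property. Fix a
nonzero ideal $\mathfrak n\subset\OO$, an integer $q\geq1$, an element
$\alpha\in\OO\smallsetminus\Z$ and $f\in C_c^\infty(\R_+^\times)$. For every $\Pi$
as above of conductor $\mathfrak n$,
\[
\sum_{n\geq1}\lambda(qn+\alpha)f(n/k)\ll
\frac{k}{(\log k)^{\delta}}\,\min\bigl(1,L(1,\ad\Pi)^{1/2}\bigr).
\]
\end{theoremB}

\subsection{Limits of the method}
These theorems fall short of the two central conjectures of \cite{Ne}. We prove
neither mass equidistribution on compact arithmetic surfaces nor the bound
$o(kL(1,\ad\varphi))$ for quadratic sums attached to a classical eigenform. For
the base change of $\varphi$, the normalizing factor in Theorem B is
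$L(1,\ad\varphi)^{1/2}L(1,\ad\varphi\otimes\chi_D)^{1/2}$, and we cannot exclude
that this greatly exceeds $L(1,\ad\varphi)$. For the twisted problem on a compact
Shimura curve we obtain only the partial result in Remark \ref{rmk:compact}.

\subsection{Main ideas of the proof}
The strategy is that of Holowinsky--Soundararajan, as adapted to the twisted
setting in \cite{Ne}. Let $\theta^2$ be the logarithmic mean of $\lambda(\pp)^2$
over primes of norm at most $k$. For a fixed Maass cusp form, Ichino's formula and
weak subconvexity save $(\log k)^{\theta^2/2-\eps}$. A sieve saves
$(\log k)^{(1-\theta)^2/2-\eps}$. The larger of $\theta^2/2$ and
$(1-\theta)^2/2$ is at least $1/8$.

Three points differ from \cite{Ne}.
\begin{enumerate}
\item The function $\lambda$ need not be Galois invariant, and the Asai
$L$-function need not factor. We therefore sieve with ideals, and we use the Asai
transfer to $\GL_4$.
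\item The constant term of $\res(\Phi)$ is controlled by weak subconvexity alone.
The error is $O((\log k)^{-1+\eps})$ in a normalization for which
$\|\Phi\|\gg(\log k)^{-1/2}$. A partition of unity can then replace both the
thickening argument of \cite{Ho} and the approximate functional equation for
periods used in \cite{Ne}.
\item We have no good bound for the $L^1$-norm of $\res(\Phi)$, so a density
argument does not reach general test functions. We sum the spectral expansion
instead, using the uniform estimate of Soundararajan--Thorner \cite{ST}.
\end{enumerate}

\subsection{Plan for this paper}
After fixing normalizations in \S\ref{sec:notation}, we estimate the relevant
$L$-values in \S\ref{sec:L}. The spectral bound occupies
\S\ref{sec:triple}--\S\ref{sec:eis}, and the sieve bound occupies
\S\ref{sec:sieve}. The two theorems are deduced in \S\ref{sec:A} and
\S\ref{sec:B}.

\section{Notation and preliminary reductions}\label{sec:notation}

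Let $S$ be the set of primes dividing $2ND$. A superscript $S$ on an $L$-function
removes the Euler factors above $S$. Implied constants may depend on $E$, $N$,
the test function and $\eps>0$, but never on $k$ or $\Phi$. The letter $A$ denotes
an absolute constant that may change from line to line. The forms of bounded
weight and level $N$ span a finite-dimensional space, so we may assume that $k$
is large.

By a theorem of Blasius \cite{Bl}, every local component of $\Pi$ is tempered. In
particular $|\lambda(\pp^j)|\leq j+1$. The numbers $\lambda(\fa)$ are real, since
the central character is trivial. Define $\theta\in[0,2]$ by
\begin{equation}\label{eq:theta}
\sum_{\Nm\pp\leq k}\frac{\lambda(\pp)^2}{\Nm\pp}
=\theta^2\sum_{\Nm\pp\leq k}\frac1{\Nm\pp}.
\end{equation}
We use without comment Mertens' estimate
$\sum_{\Nm\pp\leq x}1/\Nm\pp=\log\log x+O(1)$.

\subsection{Whittaker functions}
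Let $\psi$ be the character of $\A_E/E$ with archimedean component
$e(x_1+x_2)$, where $e(x)=e^{2\pi ix}$. Put
\[
W_k(y):=1_{y>0}\,\Gamma(k)^{-1/2}(4\pi y)^{k/2}e^{-2\pi y},
\qquad\text{so that}\qquad \int_0^\infty W_k(y)^2\,\frac{dy}{y}=1.
\]
The $\psi$-Whittaker function of $\Phi$, evaluated at $a(y)$, factors as
\[
W_k(y_1)\,W_k(-y_2)\,W_S(y_S)
\prod_{\pp\nmid S}|y_\pp|^{1/2}\lambda(\pp^{v_\pp(y)}).
\]
Here $\lambda(\pp^j)=0$ for $j<0$, and $W_S$ lies in the Kirillov model of
$\Pi_S=\bigotimes_{\pp\mid S}\Pi_\pp$. Rankin--Selberg theory (see
\cite[Lem 2.2.3]{MV}) gives
\[
\|\Phi\|^2=C\,L^S(1,\ad\Pi)\,\|W_S\|^2,\qquad
\|W_S\|^2:=\int_{E_S^\times}|W_S(y)|^2\,d^\times y,
\]
with $C>0$ depending only on $E$ and $S$. Theorem A is homogeneous in $\Phi$, so
until \S\ref{sec:B} we assume that $\|W_S\|=1$. By temperedness, we then have
\begin{equation}\label{eq:norm}
\|\Phi\|^2\asymp L(1,\ad\Pi).
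\end{equation}

Let $\Xi_E$ be the Harish-Chandra function of $G(E_S)$. The translates of $W_S$
by the standard maximal compact subgroup span a space of bounded dimension. Hence,
by \cite{CHH},
\begin{equation}\label{eq:CHH}
\langle gW_S,W_S\rangle\ll\Xi_E(g)\qquad(g\in G(E_S)).
\end{equation}

\begin{lemma}\label{lem:W}
The function $W_S$ is supported in $(N\sqrt D)^{-1}\OO_S$, and
\[
W_S(y)\ll\prod_{\pp\mid S}|y_\pp|^{1/2}(1+|v_\pp(y)|).
\]
\end{lemma}

\begin{proof}
In the Kirillov model, $n(x)$ acts as multiplication by $y\mapsto\psi(xy)$. The
support condition follows from invariance under $n(N\OO_S)$, because $\sqrt D$
generates the different.

Let $y$ lie in the support, and put $U=(y\sqrt D)^{-1}\OO_S$. The average of
$n(x)$ over $x\in U$ is multiplication by the indicator function of $y\OO_S$.
Since $W_S$ is invariant under units congruent to $1$ modulo $N$, we get
\[
|W_S(y)|^2\ll\int_{y\OO_S}|W_S|^2
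=\frac1{\operatorname{vol}U}\int_U\langle n(x)W_S,W_S\rangle\,dx.
\]
At each place, the Harish-Chandra function of $n(x)$ is $1$ if $|x|\leq1$ and is
$O(|x|^{-1}\log|x|)$ otherwise. By \eqref{eq:CHH}, the right side is thus
$\ll\prod_{\pp\mid S}|y_\pp|(1+|v_\pp(y)|)^2$.
\end{proof}

\subsection{Fourier expansion}
For $\xi\in\OO$, write $\xi_1=\xi$ and $\xi_2$ for its conjugate, and put
\[
t(\xi):=\xi_1+\xi_2\in\Z,\qquad b(\xi):=(\xi_1-\xi_2)/\sqrt D\in\Z.
\]
Set $\kappa:=1/(N\sqrt D)$. By Lemma \ref{lem:W}, the Whittaker expansion of
$\Phi$ is indexed by the elements $\xi/(N\sqrt D)$ of $E$ with $\xi\in\OO$. It
gives
\begin{equation}\label{eq:fourier}
\res(\Phi)(z)=\sum_{\xi\in\OO_+}\frac{c(\xi)}{\sqrt{\xi_1\xi_2}}\,
W_k(\kappa\xi_1y)\,W_k(\kappa\xi_2y)\,e\Bigl(\frac{b(\xi)x}{N}\Bigr),
\end{equation}
where $\OO_+$ is the set of totally positive integers. The coefficients have the
form
\begin{equation}\label{eq:c}
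c(\xi)=c_S(\xi)\prod_{\pp\nmid S}\lambda(\pp^{v_\pp(\xi)}),\qquad
c_S(\xi)\ll\prod_{\pp\mid S}(1+v_\pp(\xi)),
\end{equation}
for a function $c_S$ on $E_S^\times$ that is invariant under units congruent to
$1$ modulo $N$.

For $\tau\in\PSL_2(\Z)$, let $\Phi^\tau$ be the right translate of $\Phi$ by the
image of $\tau^{-1}$ in $G(\hat\OO)$. It is an eigenform in $\Pi$ with the same
weight, level, norm and mean value, and
$\res(\Phi)(\tau z)=\res(\Phi^\tau)(z)$. Any estimate proved at the cusp $\infty$
therefore holds at every cusp. In particular, $\res(\Phi)$ decays rapidly at the
cusps.

For $b\in\Z$ and a function $h$ on $\R_+^\times$, define
\[
I_b(h)=I_b(\Phi,h):=\frac1N\int_0^\infty\!\!\int_0^N
\res(\Phi)(z)\,e(-bx/N)\,h(y)\,dx\,\frac{dy}{y}.
\]
Insert \eqref{eq:fourier}, substitute $u=2\pi\kappa t(\xi)y$, and use
$4\xi_1\xi_2=t(\xi)^2-Db(\xi)^2$. The result is
\begin{equation}\label{eq:I}
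I_b(h)=\sum_{\substack{\xi\in\OO_+\\ b(\xi)=b}}
\frac{2c(\xi)}{t(\xi)}\Bigl(1-\frac{Db^2}{t(\xi)^2}\Bigr)^{(k-1)/2}h^\sharp(t(\xi)),
\end{equation}
where
\[
h^\sharp(t):=\frac1{\Gamma(k)}\int_0^\infty
h\Bigl(\frac{u}{2\pi\kappa t}\Bigr)u^ke^{-u}\,\frac{du}{u}.
\]
For fixed $j\geq1$ we have $\Gamma(k\pm j)\asymp k^{\pm j}\Gamma(k)$, and so
\begin{equation}\label{eq:hsharp}
h^\sharp(t)\ll_j\min(t/k,k/t)^j\,\sup_{y>0}\,(y+1/y)^j|h(y)|.
\end{equation}

\section{Adjoint and Asai $L$-functions}\label{sec:L}

The first lemma is standard. We follow the argument given over $\Q$ in
\cite[Lem 2.2]{Hu2}; compare also \cite[Lem 2]{HS}.

\begin{lemma}\label{lem:ad}
We have $L(1,\ad\Pi)\asymp(\log k)^{\theta^2-1}$.
\end{lemma}

\begin{proof}
The function $L(s):=L(s,\ad\Pi)$ is entire, with analytic conductor $k^{O(1)}$.
We first note that it has no zero in a disc $|s-1|\leq c/\log k$, where $c>0$
depends only on $E$ and $N$.

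If $\Pi$ is not dihedral, this is the standard zero-free region
\cite[Thm 5.10]{IK} combined with the absence of Siegel zeros for the adjoint
lift \cite[Appendix]{HL}, \cite{HR}. If $\Pi$ is induced from a character $\chi$
of a quadratic extension $F/E$, then $L(s)=L(s,\eta_{F/E})L(s,\chi/\chi')$, with
$\chi'$ the conjugate of $\chi$ over $E$. The extension is unramified at finite
places outside $S$, so the first factor ranges over a finite set of functions
that do not vanish at $1$. The character $\chi/\chi'$ is not real, so the second
factor has no exceptional zero \cite[Thm 5.35]{IK}.

Put $s_0=1+1/\log k$. For real $s\in[1,s_0]$, the Hadamard factorization gives
\[
\frac{L'}{L}(s)=\sum_\rho\frac{s-\Re\rho}{|s-\rho|^2}+O(\log k),
\]
where $\rho$ runs over the nontrivial zeros and all summands are nonnegative. At
$s=s_0$ the left side is $O(\log k)$ by temperedness, hence so is the sum. Since
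$|s-\rho|\geq|1-\rho|\geq c/\log k$, we have $|s_0-\rho|\leq(1+1/c)|s-\rho|$. Each
summand at $s$ is therefore at most $(1+1/c)^2$ times its value at $s_0$.

It follows that $L'/L\ll\log k$ on $[1,s_0]$, so $L(1)\asymp L(s_0)$. Finally,
the Euler product gives
\[
\log L(s_0)=\sum_{\Nm\pp\leq k}\frac{\lambda(\pp)^2-1}{\Nm\pp}+O(1)
=(\theta^2-1)\log\log k+O(1).\qedhere
\]
\end{proof}

We use two weak subconvexity theorems. In both, $C$ is the analytic conductor.
\begin{itemize}
\item (Soundararajan \cite[Thm 1]{So}.) Let $L(s)$ be an entire $L$-function of
degree $d$, with the usual Euler product and functional equation, whose gamma
shifts have real part at least $-1/2$. Write
$-L'/L(s)=\sum a(n)\Lambda(n)n^{-s}$, and suppose that
\begin{equation}\label{eq:weakR}
\sum_{x<n\leq ex}|a(n)|^2\Lambda(n)/n\leq R\qquad(x\geq1).
\end{equation}
Then $L(1/2)\ll_{d,R,\eps}C^{1/4}(\log C)^{-1+\eps}$.
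\item (Soundararajan--Thorner \cite{ST}.) There is an absolute constant
$\delta_0\in(0,1)$ such that, for unitary cuspidal representations $\pi_1,\pi_2$
of general linear groups of rank at most $4$ over $\Q$,
\[
L(1/2,\pi_1\times\pi_2)\ll|L(3/2,\pi_1\times\pi_2)|^2\,C^{1/4}(\log C)^{-\delta_0}.
\]
\end{itemize}

By Ramakrishnan \cite{Ra} and Krishnamurthy \cite{Kr}, the Asai transfer $\As\Pi$
exists as an isobaric automorphic representation of $\GL_4(\A)$, compatibly with
the local Langlands correspondence.

\begin{lemma}\label{lem:asai}
Let $\chi$ be a Dirichlet character modulo $N$ and let $t\in\R$. Then
\begin{equation}\label{eq:asai1}
L^S(1/2+it,\As\Pi\otimes\chi)\ll(1+|t|)^A\,k^{1/2}(\log k)^{-1+\eps}.
\end{equation}
Let $\sigma$ be a cuspidal representation of $G(\A)$ with a nonzero vector fixed
by $\SO(2)K(N)$, and with spectral parameter $t_\sigma$. Then
\begin{align}
L^S(1/2,\As\Pi\times\sigma)&\ll_\sigma k(\log k)^{-1+\eps},\label{eq:asai2}\\
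L^S(1/2,\As\Pi\times\sigma)&\ll(1+|t_\sigma|)^A\,k(\log k)^{-\delta_0}.\label{eq:asai3}
\end{align}
\end{lemma}

\begin{proof}
The representation $\As\Pi$ is everywhere tempered and has bounded arithmetic
conductor. Its archimedean parameter is the tensor square of the parameter of
weight $k$. This is the sum of the irreducible parameter of weight $2k-1$, the
trivial character and the sign character. Let $\pi_0$ be the cuspidal constituent
of $\As\Pi$ that carries the first summand. It has degree at least two.

The remaining constituents have bounded analytic conductor. By the convexity
bound, they contribute $O((1+|t|)^A)$ to \eqref{eq:asai1} and
$O((1+|t_\sigma|)^A)$ to the other two estimates. The representation $\sigma$
satisfies the Kim--Sarnak bound \cite{Ki} with exponent $7/64$. Removing the Euler
factors at $S$ therefore costs a bounded factor, and
$L(3/2,\pi_0\times\sigma)\ll1$.

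The conductor of $L(s+it,\pi_0\otimes\chi)$ satisfies
$k^2\ll C\ll k^2(1+|t|)^4$. This function is entire and satisfies
\eqref{eq:weakR} with an absolute $R$, which gives \eqref{eq:asai1}.

The conductor of $L(s,\pi_0\times\sigma)$ satisfies
$k^4\ll C\ll k^4(1+|t_\sigma|)^8$, so the theorem of Soundararajan--Thorner gives
\eqref{eq:asai3}. This function is entire, because $\pi_0$ is not a twist of
$\sigma$ at the real place. Its coefficients $a(p^j)$ with $p\notin S$ are at most
four times those of $\sigma$ in absolute value, while those with $p\in S$ are
$O(p^{7j/64})$. The prime number theorem for $L(s,\sigma\times\sigma)$ thus gives
\eqref{eq:weakR} with $R$ independent of $\Pi$. This proves \eqref{eq:asai2}.
\end{proof}

\section{Twisted triple products}\label{sec:triple}

We recall Ichino's formula \cite[Thm 1.1]{Ic} for the cubic algebra $E\times\Q$.
Let $\sigma$ be a cuspidal representation of $G(\A)$, and let $v\in\sigma$ be
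fixed by $\SO(2)K(N)$. Then
\begin{multline}\label{eq:ichino}
\Bigl|\int_{G(\Q)\backslash G(\A)}\Phi v\Bigr|^2\\
=C\,\frac{L^S(1/2,\As\Pi\times\sigma)}{L^S(1,\ad\Pi)\,L^S(1,\ad\sigma)}
\int_{G(\R)\times G(\Q_S)}\langle g\Phi,\Phi\rangle\langle gv,v\rangle\,dg,
\end{multline}
where $C>0$ depends only on $E$, $S$ and the Haar measures. We need only an upper
bound, so the local integrals need not be evaluated.

\begin{proposition}\label{prop:cusp}
Let $u$ be an $L^2$-normalized Maass cusp form on $\Y$ with spectral parameter
$t_u$. Then
\[
\int_\Y\res(\Phi)u\,d\mu\ll_u(\log k)^{-1/2+\eps},\qquad
\int_\Y\res(\Phi)u\,d\mu\ll(1+|t_u|)^A(\log k)^{-\delta_0/2}.
\]
\end{proposition}

\begin{proof}
Take $v$ as above, of norm one. The relevant archimedean weight spaces are
one-dimensional. Hence the last integral in \eqref{eq:ichino} is $\|\Phi\|^2$
times the product of a real integral and an $S$-adic integral, both formed with
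unit vectors.

A unit vector of weight $\pm k$ in the discrete series has matrix coefficient
zero off the identity component of $G(\R)$. On that component the coefficient has
absolute value $\cosh(r/2)^{-k}$, where $r$ is the hyperbolic distance from $i$ to
$gi$. Bounding the coefficient of $v$ by $1$, we find that the real integral is
\[
\ll\int_0^\infty\cosh(r/2)^{-2k}\sinh r\,dr=\frac2{k-1}.
\]

Let $\Xi$ be the Harish-Chandra function of $G(\Q_S)$. On this group
$\Xi_E\ll\Xi^{3/2}$. Indeed, up to logarithmic factors, the local components of
$\Xi_E$ and $\Xi$ at $a(y)$ with $|y|_p\leq1$ are $|y|_p$ and $|y|_p^{1/2}$. By
the Kim--Sarnak bound, the matrix coefficient of $v$ is $O(\Xi^{3/4})$; see
\cite[\S2.5]{MV}. Since $\Xi^{9/4}$ is integrable, \eqref{eq:CHH} shows that the
$S$-adic integral is $O(1)$.

We also have $L^S(1,\ad\sigma)\gg(1+|t_\sigma|)^{-1}$ by \cite{HL}. In view of
\eqref{eq:norm}, we obtain
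\begin{equation}\label{eq:period}
\Bigl|\int_{G(\Q)\backslash G(\A)}\Phi v\Bigr|^2
\ll(1+|t_\sigma|)\,\frac{|L^S(1/2,\As\Pi\times\sigma)|}{k}.
\end{equation}

The surface $\Y$ is one of the finitely many components of
$G(\Q)\backslash G(\A)/\SO(2)K(N)$. Extend $u$ by zero to the others. By Weyl's
bound, the extension is a linear combination, with bounded coefficients, of
$O((1+|t_u|)^2)$ orthonormal vectors $v$ as above, each with $t_\sigma=t_u$. Now
apply \eqref{eq:period} and Lemma \ref{lem:asai}.
\end{proof}

\begin{remark}\label{rmk:compact}
Ichino's formula also holds when $G$ is the projective unit group of an
indefinite quaternion division algebra over $\Q$, with $S$ enlarged to contain
the ramified primes. At those primes the local group is compact, so the local
integral is again $O(1)$. Lemmas \ref{lem:ad} and \ref{lem:asai} apply to the
Jacquet--Langlands transfers. For $\Phi$ of weight $(k,-k)$ and fixed level, and
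for a fixed weight zero vector $v$ in an infinite-dimensional automorphic
representation, we thus get
\[
\|\Phi\|^{-1}\int_{G(\Q)\backslash G(\A)}\Phi v\ll(\log k)^{-\theta^2/2+\eps}.
\]
This decays as long as $\theta$ stays away from zero. We cannot treat the
remaining case, because the sieve argument of \S\ref{sec:sieve} requires a cusp.
\end{remark}

\section{The constant term and the spectral bound}\label{sec:eis}

Let $\Gamma_\infty$ be the stabilizer of $\infty$ in $\Gamma$. It is generated by
$z\mapsto z+N$. Put
$\mathcal E(z,s)=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}\Im(\gamma z)^s$ and
\[
M(s):=\frac1N\int_\Y\res(\Phi)(z)\,\mathcal E(z,s)\,d\mu.
\]
Since $\Gamma$ is a congruence subgroup, the only pole of $\mathcal E(z,s)$ in
$\Re s\geq1/2$ is a simple pole at $s=1$, with residue $N/\mu(\Y)$. Thus $M$ is
holomorphic in that region, apart from at most a simple pole at $s=1$ with residue
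$m(\Phi)$.

\begin{lemma}\label{lem:M}
We have
\begin{equation}\label{eq:M}
M(1/2+it)\ll(1+|t|)^A(\log k)^{-1+\eps}.
\end{equation}
If $h$ is a fixed smooth function on $\R_+^\times$ that decays rapidly at $0$ and
$\infty$ together with its derivatives, then
\begin{equation}\label{eq:I0}
I_0(h)=m(\Phi)\int_0^\infty h(y)\,\frac{dy}{y}+O\bigl((\log k)^{-1+\eps}\bigr).
\end{equation}
If $m(\Phi)\neq0$, then the Galois conjugate $\Pi'$ is a twist of $\Pi$.
\end{lemma}

\begin{proof}
For $\Re s>1$, unfolding gives $M(s)=I_0(y\mapsto y^{s-1})$. The elements of
$\OO_+$ with $b(\xi)=0$ are the positive rational integers, so \eqref{eq:I} yields
\[
M(s)=(4\pi\kappa)^{1-s}\,\frac{\Gamma(k+s-1)}{\Gamma(k)}\sum_{n\geq1}\frac{c(n)}{n^s}.
\]
Write $n=n_1n_2$, where $n_1$ is composed of primes in $S$ and $n_2$ is prime to
$S$. For given $n_1$, the number $c_S(n_1n_2)$ depends only on $n_2$ modulo $N$.
Expand it in Dirichlet characters, and use Asai's Euler product \cite{As}
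\[
\sum_{(n,S)=1}\frac{\chi(n)\lambda(n\OO)}{n^s}
=\frac{L^S(s,\As\Pi\otimes\chi)}{L^S(2s,\chi^2)}.
\]
We obtain
\begin{equation}\label{eq:Mformula}
M(s)=(4\pi\kappa)^{1-s}\,\frac{\Gamma(k+s-1)}{\Gamma(k)}
\sum_{\chi\bmod N}C_\chi(s)\,\frac{L^S(s,\As\Pi\otimes\chi)}{L^S(2s,\chi^2)}.
\end{equation}
Here $C_\chi$ is a Dirichlet series in $n_1$. By \eqref{eq:c}, it converges
absolutely for $\Re s>0$ and is $O(1)$ for $\Re s\geq1/2$. The estimate
\eqref{eq:M} now follows from \eqref{eq:asai1}, together with
\[
|\Gamma(k-1/2+it)|\leq\Gamma(k-1/2)\ll k^{-1/2}\Gamma(k),\qquad
L^S(1+2it,\chi^2)^{-1}\ll1+|t|.
\]

Put $\tilde h(s)=\int_0^\infty h(y)y^{-s}\,dy$. Mellin inversion gives
$I_0(h)=\frac1{2\pi i}\int_{(2)}\tilde h(s)M(s)\,ds$. By \eqref{eq:Mformula}, $M$
grows at most polynomially in the strip $1/2\leq\Re s\leq2$. Moving the contour
to $\Re s=1/2$ and applying \eqref{eq:M}, we get \eqref{eq:I0}.

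Suppose finally that $m(\Phi)\neq0$. By \eqref{eq:Mformula}, some
$L^S(s,\As\Pi\otimes\chi)$ has a pole at $s=1$. Let $\chi_D$ be the quadratic
character attached to $E$, and let $\chi_E$ be the composite of $\chi$ with the
norm. Then
\[
L^S(s,\Pi\times(\Pi'\otimes\chi_E))
=L^S(s,\As\Pi\otimes\chi)\,L^S(s,\As\Pi\otimes\chi\chi_D).
\]
The last factor is a product of standard $L$-functions of unitary cuspidal
representations, so it has no zero at $s=1$. The left side therefore has a pole
there. As $\Pi$ is self-dual, this means that $\Pi'\otimes\chi_E\cong\Pi$.
\end{proof}

For a test function $\Psi$, write
\[
\mathcal D(\Psi):=\int_\Y\res(\Phi)\Psi\,d\mu-m(\Phi)\int_\Y\Psi\,d\mu.
\]

\begin{proposition}\label{prop:spectral}
We have $\mathcal D(\Psi)\ll(\log k)^{-\delta_0/2}$.
\end{proposition}

\begin{proof}
Apply Parseval's identity on $\Y$. The constant function contributes
$m(\Phi)\int\Psi$. What remains is a sum over an orthonormal basis of Maass cusp
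forms, and an integral over unitary Eisenstein series for each cusp.

Up to a factor $N^{-s}$, these Eisenstein series are the functions
$\mathcal E(\tau^{-1}z,s)$ with $\tau\in\PSL_2(\Z)$. Apply \eqref{eq:M} to the
forms $\Phi^\tau$, and apply Proposition \ref{prop:cusp} to the cusp forms. Every
remaining spectral coefficient of $\res(\Phi)$ with parameter $t$ is then
$O((1+|t|)^A(\log k)^{-\delta_0/2})$.

All powers of the Laplacian map $\Psi$ into $L^2(\Y)$. By Cauchy--Schwarz and
Weyl's bound, the spectral coefficients of $\Psi$ are therefore absolutely summable
and integrable against $(1+|t|)^A$.
\end{proof}

\section{The sieve bound}\label{sec:sieve}

The next lemma adapts to ideals the argument of \cite[\S4]{Ho}, which is also
used in \cite{Ne}.

\begin{lemma}\label{lem:sieve}
Let $g$ be a multiplicative function on the nonzero ideals of $\OO$, with
$0\leq g(\pp^j)\leq j+1$. Let $\alpha\in\OO\smallsetminus\Z$ and put
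$H=2+|\alpha_1|+|\alpha_2|$. Then for $x\geq2$,
\[
\sum_{|n|\leq x}g(n+\alpha)\ll_{E,\eps}H^A\,x(\log x)^\eps
\exp\sum_{\Nm\pp\leq x}\frac{g(\pp)-1}{\Nm\pp}.
\]
\end{lemma}

\begin{proof}
We may assume that $x$ is large and that $H\leq x^{1/10}$, since otherwise the
divisor bound suffices. Then each ideal $(n+\alpha)$ has norm at most $x^3$.

Let $\fa$ be a nonzero ideal, and let $a$ be the positive generator of
$\fa\cap\Z$. The integers $n$ with $\fa\mid n+\alpha$ form at most one class
modulo $a$. If they exist, then $\Z+\fa$ contains $\Z+\Z\alpha$, whose index in
$\OO$ is $|b(\alpha)|\leq H$. In that case
\begin{equation}\label{eq:a}
\Nm\fa=a\,[\OO:\Z+\fa]\leq aH.
\end{equation}
Consequently
\begin{equation}\label{eq:count}
\#\{|n|\leq x:\fa\mid n+\alpha\}\ll Hx/\Nm\fa\qquad(\Nm\fa\leq x).
\end{equation}

We first record a crude second moment. Let $d$ be the divisor function on ideals.
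Factor an ideal $\mathfrak c$ of norm at most $x^3$ into primes, and repeatedly
merge two factors whenever their product has norm at most $x$. At the end, at most
one factor has norm $\leq x^{1/2}$, so at most seven factors remain. Each is prime
or has norm at most $x$. Hence
$d(\mathfrak c)^2\ll\sum_{\fa\mid\mathfrak c,\,\Nm\fa\leq x}d(\fa)^{14}$. Since
$g\leq d$, it follows from \eqref{eq:count} that
\begin{equation}\label{eq:second}
\sum_{|n|\leq x}g(n+\alpha)^2\ll Hx(\log x)^A.
\end{equation}

Now put $w=\eps\log\log x$ and $z=x^{1/w}$. Factor $(n+\alpha)=\fa\mathfrak b$,
where $\fa$ collects the prime ideals lying over rational primes $p\leq z$. The
ideal $\mathfrak b$ has at most $3w$ prime factors, counted with multiplicity, so
\begin{equation}\label{eq:gb}
g(\mathfrak b)\leq2^{3w}\leq(\log x)^{3\eps}.
\end{equation}

Consider first those $n$ with $\Nm\fa>x^{1/4}$. For each of them, $\fa$ has a
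divisor with norm in $(x^{1/4},x^{1/4}z^2]$. Let $B$ be a large constant and put
$\eta=B/\log z$. By \eqref{eq:count} and Rankin's trick, the number of such $n$ is
\[
\ll Hx^{1-\eta/4}\prod_{p\leq z}\prod_{\pp\mid p}(1-\Nm\pp^{\eta-1})^{-1}
\ll_B Hx(\log x)^{1-B\eps/4}.
\]
Here we used that $\sum_{p\leq z}(p^\eta-1)/p\ll_B1$. Choose $B$ large in terms of
$\eps$. By \eqref{eq:second} and Cauchy--Schwarz, these $n$ contribute
$O(Hx/\log x)$, which is acceptable.

Next fix $\fa$ with $\Nm\fa\leq x^{1/4}$, and put
$\Delta=(\alpha_1-\alpha_2)^2\leq H^2$. The corresponding $n$ lie in a progression
modulo $a$ that has $\asymp x/a\geq x^{3/4}$ terms in $[-x,x]$. Let $p\leq z$ be
a split prime not dividing $2a\Delta$. Neither prime above $p$ divides $\fa$, so
neither divides $n+\alpha$. This excludes two distinct classes modulo $p$. By the
upper bound sieve and \eqref{eq:a}, the number of these $n$ is
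\[
\ll\frac xa\prod_{\substack{p\leq z\text{ split}\\ p\nmid2a\Delta}}\Bigl(1-\frac2p\Bigr)
\ll\frac{H^2x}{\Nm\fa\,\log z}\prod_{p\mid a}\Bigl(1+\frac6p\Bigr).
\]
The primes dividing $a$ are those lying below a prime factor of $\fa$. Extending
the sum over $\fa$ to an Euler product, we get
\[
\sum_{\fa}\frac{g(\fa)}{\Nm\fa}\prod_{p\mid a}\Bigl(1+\frac6p\Bigr)
\ll\exp\sum_{\Nm\pp\leq x}\frac{g(\pp)}{\Nm\pp}.
\]
Combine these estimates with \eqref{eq:gb} and $1/\log z=w/\log x$. The lemma
follows after renaming $\eps$.
\end{proof}

\begin{lemma}\label{lem:Ib}
If $b\neq0$ and $|h(y)|\leq\min(y,1/y)$ for all $y$, then
$I_b(h)\ll|b|^A(\log k)^{\theta-1+\eps}$.
\end{lemma}

\begin{proof}
Define $g$ multiplicatively, with $g(\pp^j)=j+1$ for $\pp\mid S$ and
$g(\pp^j)=|\lambda(\pp^j)|$ otherwise. By \eqref{eq:c}, we have
$c(\xi)\ll g(\xi)$. Put
\[
P(x):=\exp\sum_{\Nm\pp\leq x}\frac{|\lambda(\pp)|-1}{\Nm\pp}.
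\]
Let $\omega=(D+\sqrt D)/2$. An element $\xi\in\OO_+$ with $b(\xi)=b$ and
$t(\xi)\leq x$ has the form $n+b\omega$ with $n\ll x$. For $x\geq2$, Lemma
\ref{lem:sieve} thus gives
\[
\sum_{\substack{\xi\in\OO_+,\ b(\xi)=b\\ t(\xi)\leq x}}|c(\xi)|
\ll|b|^Ax(\log x)^\eps P(x).
\]
Since $\bigl||\lambda(\pp)|-1\bigr|\leq1$, we have
\[
(\log x)^\eps P(x)\ll(\log k)^\eps P(k)\max(x/k,k/x)^{1/2}.
\]
In \eqref{eq:I}, the factor raised to the power $(k-1)/2$ lies between $0$ and
$1$. Split that sum dyadically according to $t(\xi)$, and apply \eqref{eq:hsharp}
with $j=1$. This gives $I_b(h)\ll|b|^A(\log k)^\eps P(k)$. Finally,
\eqref{eq:theta} and Cauchy--Schwarz show that $P(k)\ll(\log k)^{\theta-1}$.
\end{proof}

\begin{proposition}\label{prop:sieve}
For every test function $\Psi$, we have
$\mathcal D(\Psi)\ll(\log k)^{\theta-1+\eps}$.
\end{proposition}

\begin{proof}
Choose a smooth function $\beta_0\geq0$ that vanishes on $(0,1/2]$ and equals $1$
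on $[3/4,\infty)$. Set
\[
\beta(z):=\beta_0(y)\Big/\sum_{\gamma}\beta_0(\Im\gamma z),
\]
where $\gamma$ runs over $n(\Z)\backslash\PSL_2(\Z)$. The denominator is at least
$1$ everywhere, and equals $1$ for $y\geq2$. Thus $\beta$ is smooth, has period
one in $x$, and satisfies $\sum_\gamma\beta(\gamma z)=1$. For integrable $F$ on
$\Y$, unfolding gives
\begin{equation}\label{eq:unfold}
\int_\Y F\,d\mu=\sum_{\tau\in\Gamma\backslash\PSL_2(\Z)}\frac1N
\int_0^\infty\!\!\int_0^NF(\tau z)\beta(z)\,\frac{dx\,dy}{y^2}.
\end{equation}

Expand
\[
y^{-1}\beta(z)\Psi(\tau z)=\sum_{b\in\Z}h_{\tau,b}(y)\,e(-bx/N).
\]
The functions $h_{\tau,b}$ vanish for $y\leq1/2$. They and their derivatives are
$O_j((1+|b|)^{-j}y^{-j})$ for every $j$. Taking $F=\res(\Phi)\Psi$ and then
$F=\Psi$ in \eqref{eq:unfold}, and recalling that $m(\Phi^\tau)=m(\Phi)$, we find
\[
\mathcal D(\Psi)=\sum_\tau\Bigl(I_0(\Phi^\tau,h_{\tau,0})
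-m(\Phi^\tau)\int_0^\infty h_{\tau,0}(y)\,\frac{dy}{y}\Bigr)
+\sum_\tau\sum_{b\neq0}I_b(\Phi^\tau,h_{\tau,b}).
\]
The first sum is $O((\log k)^{-1+\eps})$ by \eqref{eq:I0}. The second is
$O((\log k)^{\theta-1+\eps})$ by Lemma \ref{lem:Ib}. Since $\theta\geq0$, this
proves the proposition.
\end{proof}

\section{Proof of Theorem A}\label{sec:A}

The assertion about $m(\Phi)$ is part of Lemma \ref{lem:M}. By \eqref{eq:norm}
and Lemma \ref{lem:ad}, we have $\|\Phi\|\asymp(\log k)^{(\theta^2-1)/2}$.
Propositions \ref{prop:sieve} and \ref{prop:spectral} therefore give
\begin{align}
\mathcal D(\Psi)/\|\Phi\|&\ll(\log k)^{-(1-\theta)^2/2+\eps},\label{eq:f1}\\
\mathcal D(\Psi)/\|\Phi\|&\ll(\log k)^{(1-\theta^2-\delta_0)/2}.\label{eq:f2}
\end{align}
If $\theta\leq1-\delta_0/4$, the exponent in \eqref{eq:f1} is at most
$-\delta_0^2/32+\eps$. Otherwise $1-\theta^2\leq\delta_0/2$, and the exponent in
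\eqref{eq:f2} is at most $-\delta_0/4$. Hence \eqref{eq:A} holds with
$\delta=\delta_0^2/40$.

If $\Psi$ is a Maass cusp form, then $\int\Psi\,d\mu=0$, and the first estimate
of Proposition \ref{prop:cusp} gives
\[
\mathcal D(\Psi)/\|\Phi\|\ll(\log k)^{-\theta^2/2+\eps}.
\]
We have $\max(\theta^2,(1-\theta)^2)\geq1/4$. Together with \eqref{eq:f1}, this
yields the bound $O((\log k)^{-1/8+\eps})$. \qed

\section{Proof of Theorem B}\label{sec:B}

Take $N=q^2\Nm\mathfrak n$. Let $\Phi_0\in\Pi$ be the newvector of weight
$(k,-k)$. In the notation of \eqref{eq:fourier}, we may scale it so that its
coefficients are supported on $N\OO$ and satisfy $c(N\xi)=\lambda(\xi)$. By
temperedness, its component $W_S$ then has norm $\asymp1$.

Let $\Phi$ be obtained from $\Phi_0$ by keeping only the terms with
$\xi\equiv\alpha\pmod q$. This is the orthogonal projection of $\Phi_0$ onto a
character of the compact group $n(q^{-1}\hat\OO)$. Thus $\Phi$ lies in $\Pi$, has
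weight $(k,-k)$, is fixed by $K_E(N)$, and satisfies
\[
\|W_S\|\ll1,\qquad\|\Phi\|\ll L(1,\ad\Pi)^{1/2}.
\]
If $\Phi=0$, then $\lambda(qn+\alpha)=0$ for all $n$ in the sum, so we may assume
that $\Phi\neq0$.

Put $b=Nb(\alpha)\neq0$, and define $h\in C_c^\infty(\R_+^\times)$ by
\[
f(u)=\frac1{Nqu}\,h\Bigl(\frac1{4\pi\kappa Nqu}\Bigr).
\]
The Poincar\'e series
\[
\Psi(z):=\frac1N\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}
\Im(\gamma z)\,h(\Im\gamma z)\,e\bigl(-b\Re(\gamma z)/N\bigr)
\]
is a fixed element of $C_c^\infty(\Y)$. It has integral zero, and unfolding shows
that $\mathcal D(\Psi)=I_b(h)$. After rescaling $\Phi$, Proposition
\ref{prop:spectral} and Theorem A give
\begin{equation}\label{eq:Ibound}
I_b(h)\ll(\log k)^{-\delta}\min\bigl(1,L(1,\ad\Pi)^{1/2}\bigr),
\qquad\delta=\delta_0^2/40.
\end{equation}

It remains to evaluate $I_b(h)$. The elements $\xi\equiv\alpha\pmod q$ with
$b(\xi)=b(\alpha)$ are exactly the numbers $qn+\alpha$ with $n\in\Z$. Put
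$t_n=t(N(qn+\alpha))=2Nqn+O(1)$. Then \eqref{eq:I} reads
\[
I_b(h)=\sum_{n\,:\,qn+\alpha\in\OO_+}\lambda(qn+\alpha)\,
\frac2{t_n}\Bigl(1-\frac{Db^2}{t_n^2}\Bigr)^{(k-1)/2}h^\sharp(t_n).
\]
By \eqref{eq:hsharp} with $j$ large, restricting to
$k^{1-\eps}\leq n\leq k^{1+\eps}$ costs $O(k^{-1})$. In this range,
\[
\Bigl(1-\frac{Db^2}{t_n^2}\Bigr)^{(k-1)/2}=1+O(k^{-1+2\eps}).
\]
The probability measure $\Gamma(k)^{-1}u^{k-1}e^{-u}\,du$ has mean $k$ and
variance $k$. Since $h'$ is bounded, it follows that in the same range
\[
h^\sharp(t_n)=h\Bigl(\frac{k}{4\pi\kappa Nqn}\Bigr)+O(k^{-1/2+\eps}).
\]
Using also the divisor bound for $\lambda$, and taking $\eps$ small, we arrive at
\[
I_b(h)=\frac1k\sum_{n\geq1}\lambda(qn+\alpha)f(n/k)+O(k^{-1/3}).
\]
By Lemma \ref{lem:ad} we have $L(1,\ad\Pi)\gg1/\log k$, so the error term is
smaller than the right side of \eqref{eq:Ibound}. Theorem B follows. \qed

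\end{document}
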